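# A short proof of the generalized Jones conjecture via connected sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the generalized Jones conjecture on the exponent sum of closed braids. At each negative stabilization in a sequence of Markov moves we put a ring around the new kink. One braid identity carries the rings through all positive Markov moves. Each ring belongs to a connected summand that forces an extra strand, and the conjecture follows by counting. The geometric input is a form of the Birman–Menasco composite braid theorem, of which we include a complete short proof.

## 1. Introduction

For a closed braid $\beta$, let $n(\beta)$ be its number of strands and $\ell(\beta)$ its exponent sum. Let $b(L)$ be the braid index of an oriented link $L$.

**Theorem.** *If the closed braids $\beta$ and $\beta_0$ represent the same oriented link $L$, and $n(\beta_0)=b(L)$, then*
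$$|\ell(\beta)-\ell(\beta_0)|\le n(\beta)-n(\beta_0).$$

### Previous proofs

Jones [J] suggested the case $n(\beta)=n(\beta_0)$, and Kawamuro [K] conjectured the general statement. I know of two proofs.

Dynnikov and Prasolov [DP] gave the first, through a theory of bypasses for rectangular diagrams of Legendrian links.

LaFountain and Menasco [LM] gave a shorter one, which Ito [I] extended to certain planar open books. They first simplify the braid foliations of a family of clasp discs, so that stabilizations of the two braids cobound embedded annuli. They then simplify the foliations of the annuli. This involves three kinds of leaves, five kinds of tiles, local moves and Euler characteristic formulas quoted from earlier work, and a separate argument for a checkerboard tiling on which the simplification stops.

### What is new

The theorem is known; the proof is new. It reduces the theorem to the behaviour of closed braids under connected sum. The reduction (§§2–3) uses one auxiliary two-component link and a few calculations with braid words.

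No annuli, clasp discs or bypasses appear. The only surface is the sphere of a connected sum, treated from scratch in §4. After a general position step, that argument has one kind of leaf, a one-line count, two moves and no exceptional case. Nothing is quoted from braid foliation theory or contact topology.

### Conventions and quoted results

A closed braid is a conjugacy class in some $B_n$, or the corresponding link braided about the $z$-axis. We regard $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ as a subgroup of $B_{n+1}$ and read words from left to right. Any union of components of a closed braid is a closed braid, obtained by erasing the other strands.

A positive or negative *stabilization* inserts one letter $\sigma_n$ or $\sigma_n^{-1}$ into a word in $B_n$. Its inverse is a *destabilization*. A *positive move* is a positive stabilization or destabilization, and $x\approx y$ means that $x$ and $y$ are related by positive moves. Put
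$$\mathrm{sl}=\ell-n.$$
Positive moves preserve $\mathrm{sl}$, and a negative stabilization lowers it by $2$.

We quote three classical results.

**(A) Markov's theorem** [B]. Two closed braids represent the same oriented link if and only if they are related by stabilizations and destabilizations.

**(B) Artin's combing** [B, Ch. 1]. Let $A_{ik}$, for $i<k$, be the standard pure braid generators. Then $A_{i,n+1}$ is conjugate to $\sigma_n^2$ by an element of $B_n$. We use two standard consequences of combing.

- A braid that permutes the first $j$ positions, and becomes trivial when those strands are erased, is a product of an element of $B_j$ and generators $A_{ik}^{\pm1}$ with $i\le j$.
- The braids in $B_n$ whose permutation fixes $n$ are generated by $B_{n-1}$ and $\sigma_{n-1}^2$.

**(C) The Morton–Franks–Williams inequality** [Mor, FW]. Normalize the HOMFLY polynomial by $\mathcal P(\text{unknot})=1$ and $a^{-1}\mathcal P(L_+)-a\,\mathcal P(L_-)=z\,\mathcal P(L_0)$. Then $\mathrm{sl}(\beta)+1\le\min\deg_a\mathcal P(\beta)$ for every closed braid $\beta$.

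We apply (C) to just one link, which does not depend on $L$.

## 2. Rings and the proof of the theorem

Let $M=U\cup W$ be the closure of
$$\mu=\sigma_1^{-1}\,\sigma_2\sigma_1^2\sigma_2\in B_3 .$$
Here $U$ consists of the first two strands and is the closure of $\sigma_1^{-1}$, an unknot. The third strand $W$ encircles both of them, and $\mathrm{lk}(U,W)=2$.

**Lemma 1.** *If a closed braid $u\cup w$ represents $U\cup W$ and $\mathrm{sl}(w)=-1$, then $n(u)\ge2$.*

*Proof.* Switching one crossing of $\sigma_1^2$ in $\mu$ gives $\sigma_1^{-1}\sigma_2^2$, the positive Hopf link. Smoothing that crossing gives $\sigma_1^{-1}\sigma_2\sigma_1\sigma_2=\sigma_2\sigma_1$, the unknot. Hence
$$\mathcal P(M)=a^2\bigl(az+(a-a^3)z^{-1}\bigr)+az,$$
whose lowest $a$-degree is $1$. By (C),
$$0\ge \mathrm{sl}(u\cup w)=\mathrm{sl}(u)+\mathrm{sl}(w)+2\,\mathrm{lk}(U,W)=\mathrm{sl}(u)+3 .$$
A one-strand braid has $\mathrm{sl}=-1$, so $n(u)\ge2$. ∎

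Mohnke [Moh] used polynomial bounds in a similar way, to show that linked Legendrian unknots cannot always be simultaneously maximal.

**Definition.** Fix $L$. A *braid with $d$ rings* is a closed braid with $d$ distinguished components, the *rings*, such that:

1. It represents a link obtained from $L$ by $d$ successive connected sums with $M$. Each sum joins $U$ to a component that is not a ring, and the rings are the copies of $W$.
2. Each ring, as a closed braid on its own, has $\mathrm{sl}=-1$.

Erasing the rings leaves a closed braid representing $L$, called the *core*. A ring may have any number of strands.

We need three more lemmas. The first two are proved in §3 and the third in §4.

**Lemma 2.** *Let $K$ be the core of a braid with $d$ rings. A positive move turns $K$ into the core of a braid with $d$ rings. A negative stabilization turns $K$ into the core of a braid with $d+1$ rings.*

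**Lemma 3.** *The moves in Markov's theorem can be chosen so that all negative destabilizations come last.*

**Lemma 4.** *Let a sphere meet a closed braid $C$ transversally in two points, expressing it as a connected sum. Then the two summands are represented by closed braids $C_1,C_2$ such that*
$$n(C_1)+n(C_2)=n(C)+1,$$
*and each component disjoint from the sphere has the same $n$ and $\ell$ as it had in $C$.*

**Proof of the Theorem.** We claim that the core $K$ of a braid with $d$ rings satisfies
$$n(K)\ge b(L)+d. \tag{1}$$
This is clear for $d=0$. For $d>0$, apply Lemma 4 to the sphere of the last connected sum. One summand becomes a braid with $d-1$ rings, with core $K_1$, say. The other becomes a closed braid $u\cup w$ as in Lemma 1. The rings keep their numbers of strands, so
$$n(K)=n(K_1)+n(u)-1\ge n(K_1)+1 .$$
Now (1) follows by induction.

By Lemma 3, some closed braid $K$ is obtained from $\beta$ by positive moves and $d$ negative stabilizations, and from $\beta_0$ by $e$ negative stabilizations, for some $d,e\ge0$. By Lemma 2, $K$ is the core of a braid with $d$ rings. Since $n(K)=b(L)+e$, inequality (1) gives $e\ge d$. Also
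$$\mathrm{sl}(\beta)-2d=\mathrm{sl}(K)=\mathrm{sl}(\beta_0)-2e .$$
Therefore $\mathrm{sl}(\beta)\le\mathrm{sl}(\beta_0)$, that is, $\ell(\beta)-\ell(\beta_0)\le n(\beta)-n(\beta_0)$. Applying this to the mirror images gives the same bound for $\ell(\beta_0)-\ell(\beta)$. ∎

## 3. One braid identity

Write $s=\sigma_n$ and $t=\sigma_{n+1}$. Then $t$ commutes with $B_n$, and for all integers $k$ the braid relation gives
$$s^k\,ts=ts\,t^k,\qquad t^k\,st=st\,s^k. \tag{2}$$

Let $P\in B_{n+1}$ and $Q\in B_n$. The braid $Ps^kQs$ has the positive stabilization $Ps^{k-1}\,t\,sQs$, which equals $P\,ts\,Q\,t^{k-1}s$ by (2). Conjugating by $t$ and using (2) again gives
$$t^{-1}\bigl(Ps^{k-1}\,t\,sQs\bigr)t=(t^{-1}Pt)\,sQs\;t\;s^{k-1}. \tag{3}$$

If $P\in B_n$, then $t^{-1}Pt=P$, and the right side destabilizes to $PsQs^k$. In particular,
$$Ps^{-1}Qs\approx PsQs^{-1}\qquad(P,Q\in B_n). \tag{4}$$
For $P\in B_n$ this is the familiar way to realize flypes and exchange moves by Markov moves [BW, BM2]. Allowing $P\in B_{n+1}$ lets us iterate it. This plays the role of the microflypes in [LM].

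### Proof of Lemma 2

Let $C$ be a braid with rings whose core is $K$. After conjugating $C$, we may assume that the ring strands start in the first $j$ positions, and that erasing them leaves any prescribed braid in the conjugacy class $K$.

*Stabilizations.* Suppose $C\in B_n$. A positive stabilization of $K$ is then the core of $Cs$. A negative stabilization of $K$ is the core of $C\,s^{-1}ts^2t$. The latter braid is a connected sum of $C$ with $M$, and its new ring has one strand, hence $\mathrm{sl}=-1$. In both cases the old rings are unchanged.

*Positive destabilization.* Let $K$ be the closure of $x\sigma_m$ with $x\in B_m$. We must realize $x$ as a core.

Call an expression $Ds\in B_{n+1}$ for a braid with rings *standard* if:

- $D$ is a product of elements of $B_n$ and *clasps*, meaning factors $s^{\pm2}$ in which the last strand twists with a ring strand;
- the last strand of $D$ belongs to the core, and erasing it and the rings from $D$ leaves $x$.

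The braid $C$, now taken in $B_{n+1}$, has a standard expression. Indeed $C=R\,\tilde x\,s$, where $\tilde x\in B_n$ is $x$ shifted by $j$ positions and $R$ becomes trivial when the rings are erased. By (B), $R$ is a product of elements of $B_n$ and clasps.

We induct on the number of clasps. If there are none, then $D\in B_n$, and we destabilize $Ds$ to $D$. The rings are unchanged and the core is $x$.

Otherwise write $D=Ps^kQ$, where $s^k$ is the last clasp and $Q\in B_n$. Stabilize $Ds$ to $Ps^{k-1}\,t\,sQs$. Since $k-1$ is odd, the strand being stabilized is the ring strand of this clasp. The stabilization is positive, so we still have a braid with $d$ rings. By (3), it is conjugate to $D't$, where
$$D'=s^{k-1}\,(t^{-1}Pt)\,sQs .$$

By (2), $t^{-1}Pt$ is $P$ with each clasp $s^{\pm2}$ replaced by $s\,t^{\pm2}s^{-1}$. At both ends of this subword, the new ring strand is in position $n+1$ and the former last strand is in position $n+2$. Thus each $t^{\pm2}$ is a clasp between the same two strands as before. Every letter $s^{\pm1}$ of $D'$ involves a ring strand, so erasing the rings from $D'$ gives the same braid as erasing them from $D$.

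Hence $D't\in B_{n+2}$ is standard and has one clasp fewer. ∎

### Proof of Lemma 3

This lemma is a braid version of the stabilization theorem of Fuchs and Tabachnikov [FT]. It follows from two observations.

**(a)** *Two stabilizations of a closed braid can be performed simultaneously.*

Write them as $Ps^\delta Q$ and $PQs^\epsilon$, with $P,Q\in B_n$. The braid $P(st^\delta s^{-1})Qs^\epsilon$ is a stabilization of the second, with the sign of the first and on the same strand as the first. By (2), it is conjugate under $t$ to $Ps^\delta Q(s^{-1}t^\epsilon s)$, which is likewise a stabilization of the first.

**(b)** *Two negative stabilizations on the same component are related by positive moves.*

Write them as $xs^{-1}$ and $(h^{-1}xh)s^{-1}$, with $x,h\in B_n$. They are on the same component, so after multiplying $h$ on the left by a power of $x$ we may assume that its permutation fixes $n$.

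By (B), it suffices to treat, for all $x$, the cases $h\in B_{n-1}$ and $h=r^2$, where $r=\sigma_{n-1}$. In the first case $h$ commutes with $s$, so the two braids are conjugate. In the second, put $y=r^{-1}xr$. Then $(r^{-2}xr^2)s^{-1}$ is conjugate to
$$y\,rs^{-1}r^{-1}=y\,s^{-1}r^{-1}s\;\overset{(4)}{\approx}\;y\,sr^{-1}s^{-1}=y\,r^{-1}s^{-1}r=r^{-1}(xs^{-1})r .$$
This proves (b).

Call a Markov move *allowed* if it is not a negative destabilization. Consider a negative destabilization $x'\to x$ followed by an allowed move $x\to y$. We replace this pair by allowed moves followed by one negative destabilization.

If $y$ is a stabilization of $x$, use (a). Otherwise $x$ is a positive stabilization of $y$. Let $y'$ be a negative stabilization of $y$ on the component corresponding to the one stabilized in $x'$. By (a), some positive stabilization $x''$ of $y'$ is a negative stabilization of $x$ on that component. By (b), $x'\approx x''$. So we can use $x'\approx x''\to y'\to y$.

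In a sequence given by (A), we can therefore carry the negative destabilizations to the end one at a time, beginning with the last. ∎

## 4. Proof of Lemma 4

Lemma 4 is a form of the composite braid theorem of Birman and Menasco [BM1], and we follow their strategy. Steps 3 and 4 are their change of fibration and exchange move, the latter viewed as a swap of two intervals of the axis, as in [D]. Step 1 uses finger moves, as in [IK]. We shorten the argument by counting the two punctures together with the saddles. This absorbs the case that required the erratum to [BM1].

Let $S$ be the sphere and put $X=C\cup S$. The *pages* are the half-planes $\theta=\text{const}$ bounded by the $z$-axis. We regard $\theta$ as time, and the intersections of $X$ with the pages as the *frames* of a periodic movie.

By general position, $S$ meets the axis in finitely many *vertices* and is horizontal near each of them. It is tangent to the pages at finitely many centres and saddles. These tangencies and the two points of $C\cap S$ occur at distinct times.

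We will isotope $X$ so that **each frame of $S$ is a single arc**, while $C$ ends as a closed braid with the same $n$ and $\ell$ for every component.

This suffices. Let $C\cap S=\{p,q\}$. We can then join $p$ to $q$, and $q$ to $p$, by arcs in $S$ along which $\theta$ strictly increases, with total increase $2\pi$. Closing the two halves of $C$ with these arcs gives the required $C_1$ and $C_2$.

### Step 1. Removing circles

Call $S$ *circle-free* if it has no centres and no frame, singular or not, contains a closed curve. We first arrange this without moving $C$.

Let $\delta$ be an arc in a page that starts on the axis and misses $C$, the vertices and the tangencies. Suppose it crosses the curves of $S$ transversally, in $k$ points. The same holds for the rotated copies of $\delta$ during a short time interval. Push the $k$ sheets of $S$ along these copies and across the axis, making $k$ nested fingers.

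In the movie, $k$ small nested arcs appear at the foot of $\delta$. They fuse with the $k$ sheets by saddles just before the interval, and split off just after it. During the interval the old curves are cut open at $\delta$, and their loose ends run along $\delta$ to the axis. This *finger move* creates no centres and no closed curves.

For each centre, make a finger move along an arc that stops just short of it. The centre can then be joined to the axis by an arc in its page that misses the rest of $X$. Push it along this arc and across the axis. The circle that was born or died at the centre now splits off from, or fuses with, a new small arc. This removes all centres.

Next, in each frame choose finitely many horizontal arcs $\delta$ as above that together cross every closed curve. As there are no centres, they also cross every closed curve in nearby frames. Finitely many of the resulting time intervals cover the period. Perturb the corresponding arcs to distinct heights, so that their finger moves have disjoint supports, and make all these moves. Now $S$ is circle-free.

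From here we induct on the number $V$ of vertices of a circle-free sphere.

### Step 2. A vertex with at most three events

Each regular frame of $S$ consists of disjoint arcs pairing up the vertices. At a saddle, the four prongs end at four distinct vertices, each of which changes partner. By the Poincaré–Hopf formula there are $V-2$ saddles.

An *event* at a vertex $v$ is a saddle involving the arc at $v$, or a passage of a strand of $C$ through that arc. Each saddle is an event at four vertices, and each of $p,q$ at two. The total count is
$$4(V-2)+4<4V .$$
So some vertex $v$ has at most three events.

If $v$ has no saddle, its arcs sweep out a whole sphere, which must be $S$, and we are done. It cannot have exactly one saddle, since its partner must be restored after a full period. So we may assume that $v$ has two saddles and at most one further event.

### Step 3. From three events to two

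Orient the arc $e_\theta$ at $v$ away from $v$. At each event, a strand or another arc arrives on one side of $e_\theta$, and a strand or arc departs on the opposite side. So each event has a direction: right to left, or left to right.

Suppose $v$ has three events. Then two consecutive ones, at times $\theta_1<\theta_2$, have the same direction, and at least one of these is a saddle. The argument is symmetric under reversing time and under interchanging left and right. So assume that the first is a saddle and that both go from right to left.

Let $w$ be the partner of $v$ between these times. At the end times, let $e_\theta$ denote the limiting arc from $v$ to $w$. Choose a smoothly varying point $m_\theta\in e_\theta$. At time $\theta_1$ it should lie between the saddle and $w$. At time $\theta_2$ it should lie between $v$ and the place of the second event.

In each of these pages draw a *wall*, as follows. Start on the axis beside $v$ and follow the right side of $e_\theta$ closely. Cross $e_\theta$ at $m_\theta$, and then follow its left side to the axis beside $w$.

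The first event departs on the left and the second arrives from the right, so the wall avoids both. Thus, throughout a time interval slightly larger than $[\theta_1,\theta_2]$, the wall misses $C$ and meets $S$ in exactly one point. The first event lies to its left and the second to its right.

By a page-preserving isotopy, make the wall and the picture near it stationary during this interval. We can then reparametrize time independently on its two sides. Play the right side first, with the left side paused. Then play the left side, with the right side paused.

This is an isotopy of $X$ through which $C$ remains a closed braid. It keeps $S$ circle-free: a closed curve cannot cross the wall exactly once, so it would lie on one side and would have been present before.

In the initial frame, the arc that crosses the wall ends at $w$, and $w$ is not yet the partner of $v$. So while the right side plays, the arc at $v$ lies wholly on the left and has no event. While the left side plays, it has only the first event. Hence $v$ now has two events in all, and by Step 2 both are saddles.

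### Step 4. Removing a vertex with two events

Let the two saddles occur at times $\theta_1<\theta_2$. The partner of $v$ is some $w$ between these times, and some $w'\ne w$ during the rest of the period. After sliding $X$ along the axis, which is a circle in $S^3$, we may assume that $v$ lies between $w$ and $w'$ on the $z$-axis.

Let $H_\theta$ be the half-disc that $e_\theta$ cuts off from its page. At $\theta_1$ and $\theta_2$ we again use the limiting arc from $v$ to $w$. The other two prongs lie on one side of this arc, and one of them ends at $w'$, so both lie outside $H_\theta$. We will empty $H_\theta$ for $\theta\in[\theta_1,\theta_2]$ and then cancel $v$ with $w$.

*Setting up.* For $\theta\in[\theta_1,\theta_2]$, let $E_\theta$ be $H_\theta$ minus a thin collar of $e_\theta$. Its boundary arc misses $X$, and we extend the family, keeping this property, to a slightly larger closed interval $T$. For $\theta$ in the complementary closed interval $T'$, let $F_\theta$ be $H_\theta$ plus a thin collar. Its boundary arc also misses $X$. At the two common endpoints of $T$ and $T'$, the half-discs $E_\theta$ and $F_\theta$ are disjoint.

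After reparametrizing time and applying a page-preserving isotopy, we may assume that $T=[0,\pi]$ and $T'=[\pi,2\pi]$, and that $E_\theta=E$ and $F_\theta=F$ are fixed round half-discs. The pages $0$ and $\pi$ form a plane $\Pi$.

Choose tiny half-discs $E',F'$ on the axis that miss $X$ at all times, so that the order along the axis is
$$w,\quad F',\quad E,\quad F,\quad E',$$
with no vertices in the gaps. Let $G$ be a thin neighbourhood of these four half-discs and the axis segment joining them. At times $0$ and $\pi$ we have $X\cap G\subset E\cup F$.

Let $g_\lambda$, $0\le\lambda\le1$, be an isotopy of the half-plane, supported in $G$, that does the following. It shrinks $E$, slides $E$ and $F'$ along the axis into $E'$ and $F$ respectively, and then expands $F'$ to cover a neighbourhood of $F$.

*The exchange.* Move $X$ in three stages.

1. The half-ball swept out by $F$ during $T'$ has a curved face that misses $X$. Squeeze its contents through its flat face, to just the other side of $\Pi$.
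2. Apply $g_\lambda$ to what remains in the pages of $T'$, and to the contents of $E$ in the pages of $T$. Leave the rest fixed. The two rules agree on $\Pi$, where $X\cap G$ now lies in $E$. The fixed part misses the axis segment, so there are no collisions if $E$ travels close enough to the axis.
3. The half-ball of stage 1 is again empty. Put its contents back by reversing stage 1.

In the end, each point of $X$ is either where it started or has been moved within its page by $g_1$. So $S$ is still circle-free with $V$ vertices, and $C$ is a closed braid with the same $n$ for every component.

The exponent sum of a component is its linking number with its vertical push-off. Our isotopy replaces the vertical framing $\partial_z$ by $dg_1(\partial_z)$ on the moved parts. The framings $dg_\lambda(\partial_z)$ give a homotopy back to $\partial_z$, because moved and unmoved parts meet only outside $G$. So every component also keeps its $\ell$.

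*The cancellation.* Now $v$ and $w$ are adjacent on the axis, and $H_\theta$ meets $X$ only in $e_\theta$ for $\theta\in[\theta_1,\theta_2]$. Shrink these half-discs towards the axis. The arcs $e_\theta$ then form the tip of a single finger, as in Step 1. Pull this finger back across the axis.

The vertices $v,w$, the two saddles, and the arcs $e_\theta$ for $\theta_1<\theta<\theta_2$ disappear. At all other times, the curves ending at $v$ and at $w$ are joined together. These are different components of the frame, because the one at $v$ is an arc ending at $w'$. So no closed curve appears.

Thus $S$ is circle-free with $V-2$ vertices. This completes the induction, and with it the proofs of Lemma 4 and the Theorem. ∎
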